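\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate]{label=(\arabic*)}
\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\title{Orbit lengths for promotion on tableaux with two corners}
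\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The order of promotion on rectangular standard Young tableaux divides the number of boxes, but shapes with a second corner already have long and irregular orbits. We determine the exact orbit length of every standard Young tableau whose shape has two corners, with any number of rows and columns. To such a tableau we attach a planar electrical network carrying some chips. Promotion preserves the network and moves the chips by chip-firing, and the orbit length is the common denominator of the currents in the network, with an explicit correction for symmetry. The network is the tropicalization of the spectral curve of a pair of commuting difference operators. As an application, we show that for a fixed rectangle with a long first row added on top, the order of promotion divides a single polynomial in the number of boxes. This proves a conjecture of Pierson for every rectangular bottom portion.
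\end{abstract}

\section{Introduction}

Sch\"utzenberger's promotion \cite{Sch} permutes the standard Young tableaux of each shape. For a rectangle with $n$ boxes, Haiman \cite{Hai} shows that its order divides $n$, and Rhoades \cite{Rho} counts the orbits of each length by cyclic sieving. Rectangles are the shapes with one corner, and the picture changes as soon as there is a second. Striker \cite{Str} observes that the order on the shape $(8,6)$ is $7{,}554{,}844{,}752$, and the $21$ tableaux of shape $(3,3,1)$ fall into orbits of lengths $3$, $5$ and $13$. Pierson \cite{Pie} explains numbers of the first kind, by finding explicit polynomials in $n$ that are divisible by the orbit lengths of 2-row tableaux, and she does the same for near-hooks. She conjectures that whenever a long first row is added to a fixed tableau, the orbit length divides a quasipolynomial in $n$, and she asks how to compute it.

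We compute the exact orbit length for all shapes with two corners, that is, all shapes obtained by removing a rectangle from the corner of a larger one. The numbers $3$, $5$ and $13$ turn out to be the denominators of the currents in three small electrical networks (Example \ref{ex:331}).

Several of our tools have a history. Birational lifts of promotion are used by Einstein and Propp \cite{EP} and Grinberg and Roby \cite{GR}. Our lift is an octahedron recurrence on an L-shaped domain, with a boundary condition like the one in \cite{KSZ}. The passage from commuting difference operators to a curve with a line bundle follows Mumford \cite{Mum}, and the operators that correspond to rectangles are the superperiodic ones studied by Krichever \cite{Kri}. Our chips are tropical separated variables in the sense of Sklyanin \cite{Skl}. Period formulas of a similar kind are known for the periodic box-ball system \cite{KTT}, which is related to tropical spectral curves by Inoue and Takenawa \cite{IT}; see also \cite{II,Geo}. The main difficulty here is that the tropical curves of tableaux need not be smooth. We get around this by recognizing tropical points through a volume form, an idea found in \cite{KS,GHK}, and by using the break divisors of Mikhalkin and Zharkov \cite{MZ,ABKS}.

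\subsection{Main results and organization}

\begin{itemize}
\item In \S\ref{sec:background}, we collect what we need about promotion, valuations, skeleta of curves, and cluster monomials.
\item In \S\ref{sec:network}, we construct the network of a tableau $T$ with two corners and state our main result, Theorem \ref{thm:main}. It says that the orbit length of $T$ is the least common multiple of the denominators of the numbers $s_eJ_e$ and of one more number $d_T$. Here $J_e$ is the current in a wire of the network, $s_e$ is the order of a rotational symmetry, and $d_T$ divides the number of rows.
\item In \S\ref{sec:curve}, we show that a birational lift of promotion is a translation on the Jacobian of a curve (Proposition \ref{prop:linear}).
\item In \S\ref{sec:chips}, we show that a tableau can be recovered from its chips and a few additional valuations (Proposition \ref{prop:gauss}).
\item In \S\ref{sec:skeleton}, we find the network inside the skeleton of the curve and prove Theorem \ref{thm:main}.
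\item In \S\ref{sec:stable}, we prove Pierson's conjecture for all rectangular bottom portions, with one polynomial that works for all tableaux of the given shape (Theorem \ref{thm:stable}).
\end{itemize}

\subsection{Future directions}

Our formula gives the length of each orbit, but it does not count the orbits. It also obtains the network from a characteristic polynomial.

\begin{question}
Which networks occur for a given shape? Can the network and the chips be read directly from the tableau, in the way that Pierson reads run lengths from an arc diagram?
\end{question}

We prove nothing about shapes with three or more corners. Pierson's results on near-hooks show that some of these are also tractable.

\begin{question}
For which other shapes does promotion have a spectral curve?
\end{question}

\section{Background}\label{sec:background}

\subsection{Young tableaux and promotion}\label{subsec:promotion}

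Let $T$ be a standard Young tableau with $n$ boxes. Its \df{promotion} $\Pro(T)$ is obtained by erasing the $1$, sliding the hole to a corner by jeu de taquin, lowering all entries by $1$, and writing $n$ in the hole. The orbit length of $T$ is denoted $\pr(T)$. As in \cite{Pie}, $\mu[n]$ is the partition of $n$ obtained by putting a new first row on top of $\mu$.

For $p\le q\le p+n$, let $\lambda(p,q)$ be the shape filled by $1,\dots,q-p$ in $\Pro^p(T)$. If $p<q<p+n$, then $\lambda(p,q)$ and $\lambda(p+1,q+1)$ both lie between $\mu=\lambda(p+1,q)$ and $\nu=\lambda(p,q+1)$. Fomin's \df{local rule} \cite[Appendix A1.2]{Sta} says that they are different unless $\nu/\mu$ is a domino.

Throughout, $T$ has shape $\lambda=(a^k,b^l)$ with $a>b\ge1$ and $k,l\ge1$, and we put
\[
n=ka+lb,\quad r=k+l,\quad m=n+l,\quad d=\gcd(r,m),\quad
g=\frac{(r-1)(m-1)-(d-1)}2-\binom r2-\binom l2 .
\]
Note that $m-r=n-k$.

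\subsection{Gauss valuations}

Let $\kk$ be the field of complex Puiseux series in $t$. Unless we say otherwise, valuations extend the $t$-adic valuation of $\kk$. We write $\bar s$ for the residue of $t^{-v(s)}s$. A valuation $v$ is \df{Gauss} in $s=(s_1,\dots,s_N)$ if the $v(s_i)$ are rational and the $\bar s_i$ are algebraically independent over $\mathbb C$. The valuation of a polynomial in $s$ is then the least valuation of its terms, so the numbers $v(s_i)$ determine $v$ on $\kk(s)$. A valuation given by this minimum rule, but trivial on $\kk$, is called \df{monomial}. Put $\Omega(s)=\dlog s_1\wedge\dots\wedge\dlog s_N$.

\begin{lemma}\label{lem:gauss}
Let $K$ be a finite extension of the rational function field $\kk(s_1,\dots,s_N)$.
\begin{enumerate}
\item If a valuation $v$ on $K$ is Gauss in $s$, and $s'\in(K^*)^N$, then $v(\Omega(s')/\Omega(s))\ge0$, with equality if and only if $v$ is Gauss in $s'$.
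\item If $\Omega(s)$ has a pole along a prime divisor of a smooth $\kk$-variety with function field $K$, then the order of vanishing along that divisor is a nontrivial monomial valuation of $\kk(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), rescale so that all $s_i$ and $s_i'$ are units. The derivations $s_i\partial/\partial s_i$ preserve the valuation ring of $\kk(s)$ and its maximal ideal. The extension to $K$ is unramified, since the value group is $\mathbb Q$ and the residue characteristic is $0$, so the same holds in $K$. Thus $\Omega(s')/\Omega(s)$ is integral and reduces to $\Omega(\bar s')/\Omega(\bar s)$, which is nonzero exactly when the $\bar s_i'$ are independent.

For (2), a monomial change of variables makes $s_2,\dots,s_N$ units along the divisor. The pole is then simple, with residue $\operatorname{ord}(s_1)\,\Omega(s_2,\dots,s_N)$. So $\operatorname{ord}(s_1)\ne0$, and $s_2,\dots,s_N$ remain independent on the divisor.
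\end{proof}

\subsection{Skeleta and chip-firing}

Let $C$ be a smooth projective curve of genus $g$ with marked points, over a complete algebraically closed valued field. The dual metric graph $\Sigma$ of a semistable model is a \df{skeleton} of $C$. Its edges correspond to annuli in $C$. Its vertices, and those of all other semistable models, correspond to valuations $v_\eta$ on the function field, called \df{points of type 2}. For a connected closed subgraph $H$, let $g(H)$ be its first Betti number plus the sum of the genera of its vertices, so $g(\Sigma)=g$. For a continuous piecewise linear function $\phi$ on $\Sigma$, the coefficient of $\dv\phi$ at a point is the sum of the outgoing slopes. Two divisors are \df{chip-firing equivalent}, written $\sim$, if they differ by $\dv\phi$ for some $\phi$ with integer slopes. We use the following standard facts \cite{Bak,BPR,Col}.

\begin{enumerate}[label=(S\arabic*)]
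\item Points of $C$ over any valued extension field retract to $\Sigma$, and linearly equivalent divisors retract to chip-firing equivalent ones.
\item For a differential $\omega$, put $v_\eta(\omega)=v_\eta(\omega/\dlog s)$, where $s$ is a unit at $\eta$ with nonconstant residue. A holomorphic $\omega$ with all $v_\eta(\omega)\ge0$ reduces to a section of the dualizing sheaf of the special fiber. The sections of that sheaf form a space of dimension $g$. It contains a subspace of dimension $g(H)$ supported on each $H$, and a section with nonzero residue along each edge that is not a bridge.
\item A differential with poles only at marked points has a residue along each oriented edge. These residues form a flow on $\Sigma$ whose sources are the residues at the poles.
\end{enumerate}

An effective divisor of degree $g$ on $\Sigma$ is a \df{break divisor} if each connected closed subgraph $H$ contains at least $g(H)$ of its points. The next lemma is the uniqueness statement of \cite{MZ,ABKS}, with vertex genera allowed.

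\begin{lemma}\label{lem:break}
Chip-firing equivalent break divisors are equal.
\end{lemma}

\begin{proof}
Suppose $D'=D+\dv\phi$ with $\phi$ nonconstant. Let $H$ be a component of the set where $\phi$ is largest. Subdivide so that $D$ and $D'$ lie on vertices and $H$ is an induced subgraph, with $o$ edges leaving it. If $H_1,\dots,H_c$ are the components induced on the other vertices, then $g=g(H)+\sum g(H_i)+o-c$. So $D$ has at most $g(H)+o-1$ points on $H$, and $D'$ has at most $g(H)-1$, a contradiction.
\end{proof}

\subsection{Cluster monomials}

The five functions
\[
\theta_1=x,\quad\theta_2=y,\quad\theta_3=\frac{1+y}x,\quad\theta_4=\frac{1+x+y}{xy},\quad\theta_5=\frac{1+x}y
\]
satisfy $\theta_{s-1}\theta_{s+1}=1+\theta_s$ for $s\in\mathbb Z/5$, and generate the cluster algebra $\A$ of type $A_2$ over $\kk$. By \cite{BFZ}, $\A$ is presented by $\theta_1,\theta_2,\theta_3,\theta_5$ and the relations for $s=1,2$. It consists of the Laurent polynomials in which $(1+y)^i$ divides the coefficient of $x^{-i}$, and $(1+x)^i$ divides the coefficient of $y^{-i}$, for all $i>0$. The surface $\Spec\A$ is the plane blown up at $(-1,0)$ and $(0,-1)$, with the strict transforms of the axes removed.

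The \df{cluster monomials} $\theta_s^i\theta_{s+1}^j$ with $i,j\ge0$ form a basis of $\A$ \cite{SZ}. We index them by their lowest terms: for $q=(i,j)\in\mathbb Z^2$,
\begin{equation}\label{eq:theta}
\vartheta_q=x^iy^j(1+y)^{i^--e}(1+x)^{j^--e}(1+x+y)^e,\qquad i^-=\max(-i,0),\quad e=\min(i^-,j^-).
\end{equation}
For $\xi\in\mathbb R^2$ and coefficients in any valued field, put $v_\xi(\sum a_{ij}x^iy^j)=\min(v(a_{ij})+i\xi_1+j\xi_2)$, and let $\tau_q(\xi)=v_\xi(\vartheta_q)$.

Replacing $(x,y)$ by $(\theta_s,\theta_{s+1})$ gives new coordinates for both $\xi$ and $q$, which we call \df{chart $s$}. All the formulas above hold in every chart. Changes of chart are piecewise linear, and they preserve lattice lengths and the form $\Omega(x,y)$. The five cones $\sigma_s=\{\xi: v_\xi(\theta_s),v_\xi(\theta_{s+1})\ge0\}$ cover the plane. In chart $1$ they are separated by the rays through $(1,0)$, $(0,1)$, $(-1,0)$, $(-1,-1)$ and $(0,-1)$.

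\begin{lemma}\label{lem:theta}\leavevmode
\begin{enumerate}
\item On $\sigma_s$, the value $\tau_q(\xi)$ is the dot product of $q$ and $\xi$ in chart $s$.
\item We have $v_\xi(\sum c_q\vartheta_q)=\min_q(v(c_q)+\tau_q(\xi))$. In particular, the Newton polygon of $\sum c_q\vartheta_q$ contains that of each nonzero term.
\item In every chart, $\tau_q(\xi)$ is concave in $\xi$ and is concave in $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear from \eqref{eq:theta}. It shows that distinct $\vartheta_q$ have distinct leading monomials in the interior of a cone, which gives (2) there, and hence everywhere by continuity. Concavity in $\xi$ holds for any Laurent polynomial. Finally, put $B_i=\min(0,\xi_i)$ and assume by symmetry that $B_2\le B_1$. Then $\tau_{(i,j)}(\xi)=i\xi_1+j\xi_2+i^-(B_2-B_1)+\max(i^-,j^-)B_1$, which is concave in $(i,j)$.
\end{proof}

\section{The electrical network of a tableau}\label{sec:network}

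\subsection{Lifting promotion to a recurrence}

Choose algebraically independent positive real numbers $\alpha_0,\beta_0,\rho_1,\dots,\rho_{n-1}$. Put $\alpha=\alpha_0t^a$, $\beta=\beta_0t^b$ and $z_i=\rho_it$, where $\rho_n$ is defined by $z_1\cdots z_n=\alpha^k\beta^l$, and $z_{i+n}=z_i$. On the L-shaped set
\[
\D=\{(j,u):1\le j\le k,\ 1\le u<n-k\}\cup\{(j,u):k<j<r,\ 1\le u<n-r\},
\]
which has $2g+d-1$ elements, consider the recurrence
\begin{equation}\label{eq:rec}
\Delta_{j,u}(p)\,\Delta_{j,u}(p+1)=\Delta_{j,u+1}(p)\,\Delta_{j,u-1}(p+1)+\Delta_{j+1,u}(p)\,\Delta_{j-1,u}(p+1),\qquad p\in\mathbb Z,
\end{equation}
with boundary conditions
\begin{gather*}
\Delta_{j,0}=\Delta_{r,u}=1,\qquad \Delta_{0,u}(p)=z_{p+1}\cdots z_{p+u},\qquad
\Delta_{j,n-k}(p)=\alpha^{-j}z_{p+1}\cdots z_{p+n-k+j}\quad(j\le k),\\
\Delta_{k+e,n-r}=\beta^{-e}\Delta_{k,n-r+e}\quad(0\le e\le l),\qquad\Delta_{k+1,u}=0\quad(n-r<u<n-k).
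\end{gather*}
Take $\Delta(0)=(\Delta_{j,u}(0))_{(j,u)\in\D}$ to be indeterminates, and let $F=\kk(\Delta(0))$. We pass from $\Delta(p)$ to $\Delta(p+1)$ by updating one variable at a time, in increasing order of $j+u$. Each step replaces a variable $\Delta$ by $P/\Delta$, where $P$ is a subtraction-free polynomial in the other variables. So every $\Delta_{j,u}(p)$ is a subtraction-free element of $F$.

Let $\delta_{j,u}(p)$ be the number of boxes of $\lambda(p,p+j+u)$ below row $j$. Let $v_T$ be the valuation on $F$ that is Gauss in $\Delta(0)$ with $v_T(\Delta_{j,u}(0))=\delta_{j,u}(0)$. We fix an extension of $v_T$ to $\overline F$.

\begin{lemma}\label{lem:lift}
The valuation $v_T$ determines $T$. For every $p$, it is Gauss in $\Delta(p)$, and $v_T(\Delta_{j,u}(p))=\delta_{j,u}(p)$ for $(j,u)\in\D$.
\end{lemma}

\begin{proof}
The last entry of row $j$ is at most $n-k+j$ if $j\le k$, and at most $n-r+j$ if $j>k$. So the $\delta_{j,u}$ satisfy the valuations of the nonzero boundary conditions, and those indexed by $\D$ determine all the shapes $\lambda(0,q)$.

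Each update $\Delta\mapsto P/\Delta$ preserves the Gauss property, so it remains to check that $\delta$ satisfies \eqref{eq:rec} with products replaced by sums and the sum by a minimum. Take $q=p+j+u$ and $\mu,\nu$ as in \S\ref{subsec:promotion}, and let $s$ be the total number of boxes of $\mu$ and of $\nu$ below row $j$. The two terms on the right become $s$ and $s+\mu_j-\nu_{j+1}$. If $\nu/\mu$ is a vertical domino in rows $j$ and $j+1$, then the second term and the left side both equal $s-1$. Otherwise the second term is at least $s$, and the left side is $s$ by the local rule. For $j=k$ and $u>n-r$ the second term is absent, but then the domino cannot occur, because row $k+1$ of $\lambda(p,q)$ is already full.
\end{proof}

\subsection{Commuting matrices}

We work with $\mathbb Z\times\mathbb Z$ matrices over $F$. \df{Diagonal $s$} consists of the entries in positions $(i,i-s)$, and a matrix has \df{band} $[s,s']$ if all diagonals outside that interval vanish. Let $L$ be the matrix with band $[0,r]$ and entries
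\[
L_{i,i-j}=\Delta_{j,1}(i-j-1),
\]
so $L_{ii}=z_i$ and $L_{i,i-r}=1$. It has a lower triangular inverse $H$ and an upper triangular inverse $H'$. Let $N$ consist of diagonals $0,\dots,n-k$ of $H$, and let $N'$ consist of diagonals $-n,\dots,-r$ of $H'$. Put
\[
X=NL-1,\qquad Z=N'L-1,\qquad Y=XZ-1 .
\]

\begin{lemma}\label{lem:matrices}
Each $\Delta_{j,u}(p)$ with $(j,u)\in\D$ is a minor of $L$. The matrices $L,N,X,Z$ commute, and $Y=fL$ for a constant $f=\pm\beta/\alpha$. The bands of $X$ and $Z$ are $[n,m]$ and $[-n,k-n]$, and their extreme diagonals have no zero entries. The last diagonals of $N$ and $X$ are constant, equal to $(-1)^{n-k}/\alpha$.
\end{lemma}

\begin{proof}
Let $[j,u](p)$ be the minor of $L$ in rows $p+j+1,\dots,p+j+u$ and columns $p+1,\dots,p+u$. These minors satisfy \eqref{eq:rec} by the Desnanot--Jacobi identity. So $[j,u]=\Delta_{j,u}$ for $u\le n-r$, and also for $u=n-r+1$ if $j\le k$. By Jacobi's theorem on complementary minors, $[r-j,u]$ is, up to sign, a contiguous $j\times j$ minor of $H'$ centered on diagonal $-r-u$. Likewise $[j,u]$ is, up to sign and a product of $z_i$'s, a contiguous $j\times j$ minor of $H$ centered on diagonal $u$.

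For $k<j<r$, the boundary conditions turn \eqref{eq:rec} at $(k,n-r+j-k)$ into
\begin{equation}\label{eq:notch}
\Delta_{j,n-r}(p)\,\Delta_{j,n-r}(p+1)=\Delta_{j+1,n-r}(p)\,\Delta_{j-1,n-r}(p+1),
\end{equation}
so $[j,n-r+1]=0$. Thus the minors of $H'$ of sizes $1,\dots,l-1$ centered on diagonal $-n-1$ vanish, while diagonal $-n$ has no zero entries. If diagonals $-n-1,\dots,-n-j+1$ vanish, then the minor of size $j$ is $\pm$ an entry of diagonal $-n-j$ times $j-1$ entries of diagonal $-n$. By induction, diagonals $-n-1,\dots,-n-l+1$ of $H'$ vanish. For $j=l$, the same expansion writes $[k,n-r+1]$ as $\pm[k+1,n-r]$ times an entry of diagonal $-n-l$, so that diagonal is the constant $\pm\beta$.

Now $[k+1,u]=0$ for $n-r<u<n-k$, since the corresponding minor of $H'$ has a zero row. Hence $[j,u]=\Delta_{j,u}$ for all $j\le k$ and $u\le n-k$. The boundary values at $u=n-k$ give $[j,n-k+1]=0$ for $1\le j<k$. The same induction shows that diagonals $n-k+1,\dots,n-1$ of $H$ vanish. Also
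\begin{equation}\label{eq:H}
H_{p+u+1,p+1}=(-1)^u\Delta_{1,u}(p)/(z_{p+1}\cdots z_{p+u+1})\qquad(u\le n-k),
\end{equation}
so diagonal $n-k$ is the constant $(-1)^{n-k}/\alpha$.

Since $X=-(H-N)L$ and $Z=-(H'-N')L$, these matrices have the stated bands, and their last diagonals are $(-1)^{n-k}/\alpha$ and $\pm\beta$. Both $XZ-1$ and $ZX-1$ have band $[0,r]$, and both are a banded matrix times $L$. That banded matrix must be diagonal, and comparing diagonal $r$ shows that it is $f$. So $X$, $Z$ and $L$ commute. They commute with $NL=1+X$, and hence with $N$. Finally $(XZ)_{ii}=1+fz_i\ne0$, so the first diagonals of $X$ and $Z$ have no zero entries.
\end{proof}

Thus $\A$ acts on sequences, with $\theta_1,\theta_2,\theta_3,\theta_5$ acting as $X,Y,Z,N/f$. The sequences $(\psi_i)_{i\le0}$ with $Y\psi=y\psi$ form a space of dimension $r$, with coordinates $\psi_{1-r},\dots,\psi_0$. Let $M(y)$ be the $r\times r$ matrix of $X$ on this space. Its entries are polynomials in $y$. We define
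\[
\Phi(x,y)=\det(x-M(y)),\qquad\Psi=x^{-l}y^{-r}\Phi .
\]
We also need the subtraction-free sums
\begin{equation}\label{eq:S}
S_i=\sum_{0\le s<(n-k)/d}A_{i-sr}+\sum_{0\le s<r/d}B_{i-s(n-k)},\qquad
A_i=\Delta_{r-1,1}(i-r),\quad B_i=\frac{\alpha\,\Delta_{1,n-k-1}(i-n+k)}{z_{i-n+k+1}\cdots z_i}.
\end{equation}

\subsection{Characterization of the orbit lengths}

We will see in \S\ref{sec:curve} that $S_{i+d}=S_i$, that $\Psi=\sum_{q\in Q}c_q\vartheta_q$ for a finite set $Q$, and that there are exactly $g$ points $(x_j,y_j)\in(\overline F^*)^2$ for which $M(y_j)$ has an eigenvector with eigenvalue $x_j$ and $\psi_0=0$. All of this depends only on $\lambda$. The tableau enters through $v_T$.

\begin{definition}
An index $q\in Q$ is \df{dominant} at $\xi\in\mathbb R^2$ if it minimizes $v_T(c_q)+\tau_q(\xi)$. Let $I(\xi)$ be the set of dominant indices, and let $\Gamma_T$ be the set of $\xi$ with $|I(\xi)|\ge2$. An \df{edge} $e$ is a maximal open arc of $\Gamma_T$ on which $I$ is constant. Its \df{multiplicity} is $w_e=|I(e)|-1$, and $\ell_e$ is its lattice length. The \df{chips} of $T$ are the $g$ points $(v_T(x_j),v_T(y_j))$.
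\end{definition}

We will see in \S\ref{sec:skeleton} that $\Gamma_T$ is a connected graph with exactly two unbounded edges, the \df{legs}. To form the \df{network} $G_T$, delete the legs and replace each other edge $e$ by $w_e$ parallel wires of resistance $\ell_e$, called \df{strands}. Send a unit current from the endpoint of one leg to the endpoint of the other, and let $J_e\in\mathbb Q_{\ge0}$ be the current in one strand of $e$.

Two kinds of symmetry can shorten an orbit. First, let $d_T$ be the least period of the sequence $v_T(S_i)$, so $d_T$ divides $d$. Second, an edge with $w_e\ge2$ contains at most $w_e$ chips. List their distances from one end of $e$ and add zeros to get a multiset of $w_e$ points on the circle $\mathbb R/\ell_e\mathbb Z$. Let $s_e$ be the number of rotations that preserve this multiset. If $w_e=1$, put $s_e=1$.

\begin{theorem}\label{thm:main}
Let $T$ be a standard Young tableau whose shape has two corners. Then $G_{\Pro(T)}=G_T$, and $\Pro^p(T)=T$ if and only if $d_T$ divides $p$ and $ps_eJ_e\in\mathbb Z$ for every bounded edge $e$. That is, $\pr(T)$ is the least common multiple of $d_T$ and the denominators of the numbers $s_eJ_e$.
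\end{theorem}

These data involve only $O(n^2)$ time steps of \eqref{eq:rec}, however long the orbit is. The proof occupies \S\ref{sec:curve}--\S\ref{sec:skeleton}.

\begin{example}\label{ex:331}
For $\lambda=(3,3,1)$ we have $r=3$, $m=8$, $d=1$ and $g=4$. Only six cluster monomials can be dominant away from the legs. The coefficients of $\theta_4\theta_5^2$ and $\theta_3y^4$ always have valuations $0$ and $7$, and those of $1,y,y^2,\theta_5$ are as follows.
\begin{center}
\begin{tabular}{cccc}
rows of $T$ & valuations & currents in the strands & $\pr(T)$\\ \hline
$123/456/7$ & $0,2,4,1$ & $2/3,\ 1/3$ & $3$\\
$135/246/7$ & $2,3,4,1$ & $2/5,\ 2/5,\ 1/5$ & $5$\\
$125/346/7$ & $1,2,4,1$ & $7/13,\ 4/13,\ 2/13,\ 3/13,\ 3/13$ & $13$
\end{tabular}
\end{center}
The last graph is drawn below. Its vertices are $(-3,-2)$, $(-1,-1)$ and $(1,-1)$. The bounded horizontal edge has length $2$, the other bounded edges have length $1$, and one of them has multiplicity $2$.
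\begin{center}
\begin{tikzpicture}[xscale=1.5,yscale=2.2]
\draw[dashed] (1,-1)--(2,-1) (-3,-2)--(-3.8,-2.3);
\draw (-3,-2)--node[below right]{$7/13$}(1,-1);
\draw (-1,-1)--node[above]{$2/13$}(1,-1);
\draw (-1,-1)--(0,-0.5) node[above]{$4/13$}--(1,-1);
\draw[double,double distance=1.5pt] (-3,-2)--node[above left]{$3/13$ each}(-1,-1);
\foreach \p in {(-3,-2),(-1,-1),(1,-1)} \node[circle,fill,inner sep=1.5pt] at \p {};
\end{tikzpicture}
\end{center}
\end{example}

\section{The spectral curve}\label{sec:curve}

\subsection{The equation of the curve}

\begin{lemma}\label{lem:Phi}
Put $\deg x=m$, $\deg y=r$ and $\pi(y)=\prod_{i=1}^n(1-y/(fz_i))$.
\begin{enumerate}
\item The top-degree part of $\Phi$ is $(x^{r/d}-\gamma y^{m/d})^d$, where $\gamma=\pm\alpha^{-r/d}f^{-m/d}$.
\item We have $\Phi(x,0)=(1+x)^r$ and $\Phi(0,y)=(1+y)^l\pi(y)$.
\item $\Psi$ is a linear combination of cluster monomials.
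\end{enumerate}
Moreover $S_{i+d}=S_i$, and $S_1\cdots S_d$ is a $\kk$-linear combination of the coefficients of $\Phi$.
\end{lemma}

\begin{proof}
Let $\hat N=(-1)^{n-k}\alpha N$ and $E=L^{(n-k)/d}-\hat N^{r/d}$. By \eqref{eq:H}, the last nonzero diagonal of $E$ is diagonal $r(n-k)/d-1$, and its entry in row $i$ is $S_i\ne0$. Since $E$ commutes with $L$ and $\hat N$, the sequence $S_i$ has periods $r$ and $n-k$, and hence $d$.

Among matrices with finitely many nonzero diagonals below the main one, a matrix is invertible if its last diagonal has no zero entries. So $W=E^{-1}L^{(n-k)/d}$ exists, and its last diagonal is diagonal $1$. Solving one diagonal at a time gives an invertible upper triangular $K$ for which $K^{-1}WK$ is the shift matrix. Any matrix commuting with the shift is constant along diagonals. So applying $K$ to the sequence $(w^i)$ gives a common eigenvector $\psi$ of our matrices, whose entries are Laurent series in $w$. The last diagonals of $L$ and $\hat N$ are constant, so $K_{i+d,i+d}/K_{ii}$ is constant. After rescaling $w$, the eigenvector and the eigenvalues $x,y$ of $X,Y$ have leading terms
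\begin{equation}\label{eq:formal}
\psi_i\approx\kappa_iw^i,\qquad x\approx(-1)^{n-k}\alpha^{-1}w^{-m},\qquad y\approx fw^{-r},\qquad\text{where }\kappa_{i+d}=\kappa_i\ne0 .
\end{equation}
The eigenvalue of $W^{-1}$ is
\begin{equation}\label{eq:eps}
\varepsilon=1-\frac{(1+x)^{r/d}}{\gamma y^{m/d}}\approx S_i\frac{\kappa_{i+1}}{\kappa_i}\,w .
\end{equation}
Since $\varepsilon$ has order $1$, the $r$ conjugates of $x$ over $\overline F((1/y))$ are distinct, so they are all the eigenvalues of $M(y)$. This proves (1). Substituting \eqref{eq:formal} and \eqref{eq:eps} into $\Phi=0$ and taking the coefficient of $w^{d-rm}$ gives the claim about $S_1\cdots S_d$.

Since $1+X=NY/f$, the matrix $1+M(y)$ is divisible by $y$. So $\Phi(x,0)=(1+x)^r$, and $\Phi$ has multiplicity $r$ at $(-1,0)$. The kernel of $X$ has dimension $l$ and is killed by $1+Y=ZX$. So $M(-1)$ has corank at least $l$, and $\Phi$ has multiplicity at least $l$ at $(0,-1)$. These two multiplicities give (3). For $-n<j\le0$, the equation $Y\psi=fz_j\psi$ has a solution $(\psi_i)_{i\le0}$ with $\psi_j=1$ and $\psi_i=0$ for $i<j$, and $X$ kills it. We have now found $l+n=m$ roots of $\Phi(0,y)$, which proves (2).
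\end{proof}

Call any polynomial $\Phi$ with properties (1)--(3) \df{admissible}. The Newton polygon of the corresponding $\Psi$ is the triangle with vertices $(-l,-r)$, $(k,-r)$ and $(-l,m-r)$. Let $Q$ be the set of $q$ for which this triangle contains the Newton polygon of $\vartheta_q$, and let $Q^\circ$ be the set of $q$ for which its interior does. By Lemma \ref{lem:theta}(2), the admissible polynomials are given by $\Psi=\sum_{q\in Q}c_q\vartheta_q$, where the $c_q$ with $q\notin Q^\circ$ are fixed elements of $\kk$ and $c=(c_q)_{q\in Q^\circ}$ is arbitrary.

Blow up the toric surface of the triangle at $(-1,0)$ and $(0,-1)$, and let $C$ be the closure there of the curve $\Psi=0$. It avoids the singular points of the surface. Its only points outside $\Spec\A$ are $P_i=(0,fz_i)$ for $i\in\mathbb Z/n$ and one point $P_\infty$ at infinity.

\begin{lemma}\label{lem:system}
For every admissible $\Phi$, the curve $C$ is integral of arithmetic genus $g$, and the forms $\vartheta_q\dlog y/(x\Psi_x)$ with $q\in Q^\circ$ are a basis for the sections of its dualizing sheaf. In particular $|Q^\circ|=g$. For generic $c$, the curve is smooth.
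\end{lemma}

\begin{proof}
Consider a factor of $\Phi$ that is monic of degree $r'$ in $x$. Its top part is a power of $x^{r/d}-\gamma y^{m/d}$. Its restrictions to the axes are $(1+x)^{r'}$ and $(1+y)^{l'}\prod_{i\in I}(1-y/(fz_i))$ for some $l'$ and $I$. Comparing the leading coefficients in $y$ gives $\prod_{i\in I}z_i=\pm\alpha^{r'-l'}\beta^{l'}$. By the independence of our parameters, $r'=0$ or $r'=r$. So $C$ is integral.

The triangle has $((r-1)(m-1)-(d-1))/2$ interior lattice points, and blowing up points of multiplicities $r$ and $l$ lowers the arithmetic genus by $\binom r2+\binom l2$. The basis is given by adjunction on our rational surface. For $g\ge1$, the dualizing sheaf of an integral Gorenstein curve has no base points \cite{Har}. So our linear system has no base points in $\Spec\A$, and its generic member is smooth there by Bertini's theorem. Every member is smooth at the $P_i$, where $x$ is a local parameter. The member $\det(x-M(y))$ is smooth at $P_\infty$, since it has a single branch there and the regular function $\varepsilon$ has order $1$ on it. So the generic member is smooth there too. For $g=0$, smoothness follows from integrality.
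\end{proof}

\subsection{Promotion as a translation}

From now on $\Phi=\det(x-M(y))$. For generic $y$, the matrix $M(y)$ describes $X$ on all two-sided solutions of $Y\psi=y\psi$. So $\Phi$ would be the same if we had used the indices $i\le p$ in place of $i\le0$.

\begin{prop}\label{prop:linear}
The $c_q$ with $q\in Q^\circ$ are algebraically independent over $\kk$, so $C$ is smooth of genus $g$. There are effective divisors $D_p$ of degree $g$ on $C$ such that $D_p$ is linearly equivalent to $D_{p-1}+P_p-P_\infty$, and $D_0$ consists of the points $(x_j,y_j)$. The elements $x_1,y_1,\dots,x_g,y_g,S_1,\dots,S_{d-1}$ are algebraically independent and generate a field $\widetilde F$, in which $F$ is the subfield fixed by all permutations of the $g$ points.
\end{prop}

\begin{proof}
Since $\Phi$ is irreducible, there is a sequence $(\psi_i)_{i\in\mathbb Z}$ of rational functions on $C$, unique up to a common factor, with $X\psi=x\psi$ and $Y\psi=y\psi$. The span $V$ of the $\psi_i$ is an $\A$-module, because our matrices are banded. Using $Y$ to move down and $Z$ to move up, we see that $n$ consecutive $\psi_i$ generate it. Let $\F_p$ be the torsion-free sheaf of rank one that is given by $V$ on $C\cap\Spec\A$, is generated by $\psi_p$ at $P_\infty$, and is generated by all $\psi_i$ with $i\le p$ at each $P_j$.

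By \eqref{eq:formal}, $\psi_i/\psi_0$ has order $i$ at $P_\infty$. At $P_j$, the relation $(y-fz_p)\psi_p\in\langle\psi_{p-r},\dots,\psi_{p-1}\rangle$ shows that $\F_p=\F_{p-1}$ unless $p\equiv j\pmod n$, while the bands of $X$ and $Z$ show that $x\F_p=\F_{p-n}$. Therefore
\[
\F_p=\F_{p-1}(P_p-P_\infty),
\]
and $\psi_p$ generates $\F_p$ at $P_p$. It follows that the sections of $\F_p(sP_\infty)$ have basis $\psi_{p-s},\dots,\psi_p$ for every $s\ge0$. By Riemann--Roch, $\F_p$ has degree $g$.

So $C$ and $\F_0$ determine each $\psi_p$ up to a scalar, and hence determine $L$ and $N$ up to conjugation by a diagonal matrix $(\kappa_i)$. The last diagonals of $L$ and $N$ are prescribed, so $\kappa_{i+d}=\kappa_i$. This conjugation multiplies $S_i$ by $\kappa_{i+1}/\kappa_i$. Thus $c$, $\F_0$ and $S_1,\dots,S_{d-1}$ determine $L$, and by Lemma \ref{lem:matrices} their field of definition is $F$.

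The torsion-free sheaves of rank one and given degree, on an integral curve of arithmetic genus $g$ in a smooth surface, form an irreducible variety of dimension $g$ \cite{AIK}. Since $F$ has transcendence degree $g+g+(d-1)$, all of our data must be generic. So $C$ is smooth and $\F_0$ is a generic line bundle of degree $g$. Let $D_p$ be the zero divisor of the section $\psi_p$ of $\F_p$. Then $D_0$ consists of $g$ generic points of $C$. Where $xy\ne0$, the sheaf $\F_0$ is generated by $\psi_{1-r},\dots,\psi_0$, so these points are the $(x_j,y_j)$. Finally, the matrix $(\vartheta_q(x_j,y_j))_{q\in Q^\circ,\,j\le g}$ is invertible by Lemma \ref{lem:system}, so the points determine $c$ by linear algebra.
\end{proof}

\section{Recovering a tableau from its chips}\label{sec:chips}

\subsection{Statement and two lemmas}

Write $S=(S_1,\dots,S_{d-1})$, and call $x_1,y_1,\dots,x_g,y_g,S$ the \df{separated variables}.

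\begin{prop}\label{prop:gauss}
The valuation $v_T$ is Gauss in the separated variables.
\end{prop}

We will prove this by comparing two volume forms. The first lemma says that the curve through generic points is itself generic.

\begin{lemma}\label{lem:generic}
Let $v$ be any valuation on $\widetilde F$ that is Gauss in the separated variables, and let $\xi_j=(v(x_j),v(y_j))$. We can write $\{x_j,y_j\}=\{s_j,s_j'\}$ for each $j$ so that:
\begin{enumerate}
\item The matrix $\Theta_{jq}=c_q\vartheta_q(x_j,y_j)/(s_j\partial_{s_j}\Psi)(x_j,y_j)$, with $q\in Q^\circ$, has integral entries and unit determinant.
\item The valuation $v$ is Gauss in $(c,s',S)$.
\item Each $q\in Q^\circ$ minimizes $v(c_q)+\tau_q(\xi_j)$ over $Q$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$. The admissible $\Psi$ vanishing at the other $g-1$ points span a space of dimension two over the field of those points. Choose a basis $f_0,f_1$ with $v_{\xi_j}(f_i)=0$ and with linearly independent initial forms $\bar f_0,\bar f_1$ at $\xi_j$. Our $\Psi$ is proportional to $f_1(x_j,y_j)f_0-f_0(x_j,y_j)f_1$, on which $v_{\xi_j}$ is $0$. The logarithmic gradient of this function at $(x_j,y_j)$ reduces to that of $\bar f_0/\bar f_1$ at the generic point $(\bar x_j,\bar y_j)$, times $\bar f_1^2$, and so its reduction is nonzero. We may therefore choose $s_j$ so that the denominator of $\Theta_{jq}$ has valuation $v_{\xi_j}(\Psi)$. By Lemma \ref{lem:theta}(2), $v(\Theta_{jq})\ge0$, with equality exactly when $q$ is a minimizer at $\xi_j$.

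Differentiating $\Psi(x_j,y_j)=0$ gives $\sum_q\Theta_{jq}\dlog c_q\equiv-\dlog s_j$ modulo $\dlog s_j'$. So
\begin{equation}\label{eq:jac}
\det\Theta\cdot\Omega(c,s',S)=\pm\Omega(x_1,y_1,\dots,x_g,y_g,S).
\end{equation}
By Lemma \ref{lem:gauss}(1), $v(\det\Theta)\le0$. So equality holds, which gives (1) and (2). Some term of the determinant is a unit, which gives (3).
\end{proof}

\begin{lemma}\label{lem:proper}
A monomial valuation of $\kk(\Delta(0))$ that is nonnegative on all the $S_i$ is trivial.
\end{lemma}

\begin{proof}
Let $o_{j,u}(p)$ be its value on $\Delta_{j,u}(p)$. Subtraction-free sums have no cancellation, so \eqref{eq:S} gives $o_{r-1,1}(p)\ge0$ for all $p$. The second term of \eqref{eq:rec}, or \eqref{eq:notch} if $j>k$ and $n-r=1$, gives
\[
o_{j-1,1}(p+1)-o_{j,1}(p+1)\ge o_{j,1}(p)-o_{j+1,1}(p)\qquad(1\le j<r).
\]
So $o_{0,1}\ge o_{1,1}\ge\dots\ge o_{r,1}$ at all times. Both ends are $0$, so every $o_{j,1}$ is $0$. The first term of \eqref{eq:rec} gives
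\[
o_{j,u+1}(p)-o_{j,u}(p)\ge o_{j,u}(p+1)-o_{j,u-1}(p+1),
\]
so $o_{j,u}$ is weakly increasing in $u$. For $j\le k$ it ends at $o_{j,n-k}=0$. For $j>k$ it then ends at $o_{j,n-r}=o_{k,n-r+j-k}=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gauss}}

Let $h=\Omega(\Delta(0))/\Omega(x_1,y_1,\dots,x_g,y_g,S)$. By Lemma \ref{lem:gauss}(1), $v(h)\ge0$ for every $v$ that is Gauss in the separated variables, and $v_T(h)\le0$. If $h\in\kk$, then $v_T(h)=0$, and the same lemma finishes the proof. So we show that $h\in\kk$.

Suppose that along some prime divisor the $c_q$ are regular and $S_1,\dots,S_{d-1}$ are units. Then $S_d$ is regular there by Lemma \ref{lem:Phi}. By Lemmas \ref{lem:gauss}(2) and \ref{lem:proper}, $\Omega(\Delta(0))$ has no pole along such a divisor. We use this twice.

First, $\widetilde F$ is the function field of $C^g$ over $\kk(c,S)$. Write $\Omega(\Delta(0))=\chi\wedge\Omega(c,S)$, where $\chi$ is a rational $g$-form on $C^g$. Then $\chi$ has no poles and is invariant under permuting the factors. Such forms make up the one-dimensional space $\bigwedge^gH^0(C,\omega_C)$. By \eqref{eq:jac} and Lemma \ref{lem:system}, the form obtained in the same way from the separated variables spans that space. Hence $h\in\kk(c,S)$.

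Second, let $U$ be the open subset of the torus $\mathbb G_m^{2g+d-1}$ of separated variables on which $\det(\vartheta_q(x_j,y_j))\ne0$. Since every admissible curve is integral, the map $(c,S):U\to\mathbb A^g\times\mathbb G_m^{d-1}$ is onto, with all fibers of dimension $g$. If $h$ had a pole along a prime divisor of the target, then $\Omega(\Delta(0))$ would have a pole along a divisor of $U$ above it. Hence $h\in\kk[c,S^{\pm1}]$.

Finally, let $v$ be Gauss in the separated variables. By Lemma \ref{lem:generic}(2), $v(h)$ is the least valuation of a term of $h$. The values $v(S_i)$ can be chosen freely without affecting the $v(c_q)$, and $v(h)\ge0$, so $h$ does not involve $S$. Now let all the $\xi_j$ tend to infinity. For $q\in Q^\circ$, the Newton polygon of $\vartheta_q$ is interior to the triangle, so $\tau_q(\xi_j)$ exceeds the valuation of the fixed part of $\Psi$ by an amount that tends to infinity. By Lemma \ref{lem:generic}(3), every $v(c_q)$ tends to $-\infty$. So $h$ does not involve $c$ either. \qed

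\begin{corollary}\label{cor:return}
The chips of $T$ lie in $\mathbb Z^2$. We have $\Gamma_{\Pro^p(T)}=\Gamma_T$, and the chips of $\Pro^p(T)$ are the $v_T$-valuations of the points of $D_p$. Moreover, $\Pro^p(T)=T$ if and only if these tableaux have the same chips and $d_T$ divides $p$.
\end{corollary}

\begin{proof}
The elementary symmetric functions of the $x_j$ lie in $\mathbb C((t))(\Delta(0))$, where $v_T$ takes integer values. By Proposition \ref{prop:gauss}, the $i$th one has valuation equal to the sum of the $i$ smallest $v_T(x_j)$. So each $v_T(x_j)$ is an integer, and likewise each $v_T(y_j)$.

Choose an automorphism of $\mathbb C$ that fixes $\alpha_0,\beta_0$ and sends $\rho_i$ to $\rho_{i+1}$. Extend it to an automorphism $\iota$ of $F$ that fixes $t$ and sends $\Delta(0)$ to $\Delta(1)$. It shifts all our matrices by one step, so it fixes $\Phi$ and sends $S_i$ to $S_{i+1}$ and $D_p$ to $D_{p+1}$. By Lemma \ref{lem:lift}, $v_T\circ\iota=v_{\Pro(T)}$. This proves the second sentence. The third follows because, by Proposition \ref{prop:gauss}, the chips and the $v_T(S_i)$ determine $v_T$, and so determine $T$.
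\end{proof}

\section{Promotion as chip-firing}\label{sec:skeleton}

From now on $v=v_T$.

\subsection{The planar graph}

Let $R_q$ be the set on which $q$ is dominant, and put $q_-=(-l,-r)$ and $q_+=(-l,n-r)$.

\begin{lemma}\label{lem:planar}\leavevmode
\begin{enumerate}
\item Each $R_q$ is nonempty, and is convex in any chart in which $\vartheta_q$ is a monomial.
\item Suppose an edge $e$ has a segment in $\sigma_s$. Then in chart $s$ the set $I(e)$ consists of consecutive lattice points $q_0,\dots,q_w$ on a line. The edge separates $R_{q_0}$ from $R_{q_w}$, and $R_{q_i}$ is the closure of $e$ for $0<i<w$.
\item The graph $\Gamma_T$ is connected. It has two legs, and they separate $R_{q_-}$ from $R_{q_+}$. Every other index outside $Q^\circ$ is dominant only on a closed leg.
\end{enumerate}
\end{lemma}

\begin{proof}
We first list the indices outside $Q^\circ$. Only the Newton polygon of $\vartheta_{q_-}=\theta_4^l\theta_5^k$ meets the bottom side of the triangle. The indices meeting the left side are $(-l,j-r)$ for $0\le j\le n$, and $c_{(-l,j-r)}$ is the coefficient of $y^j$ in $\pi(y)$. The indices meeting the hypotenuse correspond, through their top-degree monomials, to its $d+1$ lattice points, and their coefficients are those of $(x^{r/d}-\gamma y^{m/d})^d$. Each of these two lists runs from $q_-$ to $q_+$ along a line in some chart, and $v(c_q)$ is an affine function along it. Far from the origin no index of $Q^\circ$ is dominant. So far from the origin we see only $R_{q_-}$ and $R_{q_+}$, meeting along two rays on which the two lists are dominant. Together with Lemma \ref{lem:generic}(3), this shows that every $R_q$ is nonempty. Convexity follows from Lemma \ref{lem:theta}(3), since $\tau_q$ is linear in such a chart.

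For (2), the set $I(e)$ is collinear by Lemma \ref{lem:theta}(1). Let $q$ be a lattice point strictly between its ends $q'$ and $q''$. By concavity in $q$, the function $\tau_q$ is everywhere at least the corresponding average of $\tau_{q'}$ and $\tau_{q''}$. In particular $q\in Q$. Since $q$ is dominant somewhere, $v(c_q)$ is at most the same average of $v(c_{q'})$ and $v(c_{q''})$. So $q\in I(e)$, equality holds, and $R_q\subseteq R_{q'}\cap R_{q''}$. Thus $R_q$ is a segment or a ray in its own chart. A nonnegative concave function with a zero in the interior of an interval vanishes on the whole interval, so $I$ is constant on the relative interior of $R_q$, which is therefore $e$. No other edge ends on $e$, since the only two-dimensional regions that meet $e$ are the convex regions $R_{q'}$ and $R_{q''}$.

For (3), it remains to note that the faces are simply connected and that the boundary of $R_{q_-}$ joins the two legs.
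\end{proof}

Call an edge \df{inner} if some index of $Q^\circ$ is dominant on it, and let $G^\circ$ be the subgraph of $G_T$ formed by the strands of inner edges. Any other bounded edge has $I(e)=\{q_-,q_+\}$. It is a bridge of $G_T$, so its current is an integer.

\subsection{The skeleton of the spectral curve}

By Lemma \ref{lem:generic}, $v$ is Gauss in $c$. We view $C$ over the completed algebraic closure of $\kk(c)$, and let $\Sigma$ be the skeleton of its stable model with marked points $P_1,\dots,P_n,P_\infty$. A point $\eta$ of type 2 lies \df{above} $(v_\eta(x),v_\eta(y))\in\mathbb R^2$. Put
\[
\omega_q=c_q\vartheta_q\,\frac{\dlog y}{x\Psi_x}\qquad(q\in Q),
\]
and call $\eta$ \df{visible} if $v_\eta(\omega_q)=0$ for some $q\in Q^\circ$.

\begin{lemma}\label{lem:visible}
We have $v_\eta(\omega_q)\ge0$ for all $\eta$ and all $q\in Q^\circ$. If $\eta$ is visible and lies above $\xi$, then $\xi\in\Gamma_T$, and $v_\eta(\omega_q)$ is zero for $q\in I(\xi)$ and positive for the other $q\in Q$. The visible points above a given $\xi$ are Galois conjugate over $\kk(c)$.
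\end{lemma}

\begin{proof}
Fix $q\in Q^\circ$ and let $c'$ be $c$ with $c_q$ omitted. The function field of $C$ over $\kk(c)$ is $\kk(x,y,c')$, and differentiating $\Psi=0$ gives $\omega_q\wedge\Omega(c)=\pm\Omega(x,y,c')$. With $s$ as in (S2), $v_\eta$ is Gauss in $(s,c)$. By Lemma \ref{lem:gauss}(1), $v_\eta(\omega_q)\ge0$, with equality exactly when $v_\eta$ is Gauss in $(x,y,c')$. In that case $\xi$ determines $v_\eta$ on $\kk(x,y,c')$. Applying Lemma \ref{lem:theta}(2) to $c_q\vartheta_q=-\sum_{q'\ne q}c_{q'}\vartheta_{q'}$ shows that $q$ and some other index are dominant at $\xi$. The remaining claims follow from $\omega_{q'}/\omega_q=c_{q'}\vartheta_{q'}/(c_q\vartheta_q)$.
\end{proof}

\begin{lemma}\label{lem:Dbreak}
The reductions of the $\omega_q$ with $q\in Q^\circ$ are a basis for the space in (S2). The retraction $\overline D_p$ of $D_p$ to $\Sigma$ is a break divisor, and it consists of visible points above the chips of $\Pro^p(T)$.
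\end{lemma}

\begin{proof}
Using the automorphism $\iota$ from Corollary \ref{cor:return}, we may assume $p=0$. By Lemma \ref{lem:generic}(2), the point $(x_j,y_j)$ specializes to a generic point of a component $\eta_j$ of a suitable semistable model, and $\dlog s_j'$ generates the dualizing sheaf there. At this point $\omega_q=\pm\Theta_{jq}\dlog s_j'$. Since $\det\Theta$ is a unit, each $\eta_j$ is visible, the reductions form a basis, and no nonzero section on the special fiber vanishes at all $g$ points. A component carrying a nonzero section has positive genus or lies on a cycle, so $\eta_j\in\Sigma$. By (S2), each connected closed subgraph $H$ contains at least $g(H)$ of the $\eta_j$.
\end{proof}

\begin{lemma}\label{lem:strands}
The network $G^\circ$ embeds in $\Sigma$, preserving lengths and positions in the plane. Its image contains all the visible points above closed inner edges, and every edge of $\Sigma$ outside it is a bridge. If $w_e\ge2$, then the open strands of $e$ contain no vertices of $\Sigma$.
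\end{lemma}

\begin{proof}
Let $e$ be an inner edge with $I(e)=\{q_0,\dots,q_w\}$, and consider a general point of $e$, lying in $\sigma_s$. By \eqref{eq:theta}, the initial forms of the $\vartheta_{q_i}$ there are $\vartheta u^i$, where $u$ is a primitive monomial of chart $s$, scaled to be a unit along $e$. The common factor $\vartheta$ is a monomial, times a power of $1+u$ if $e$ runs along the boundary of $\sigma_s$. So the initial form of $\Psi$ is $\vartheta\varphi(u)$, where $\varphi(u)=\sum_i\bar c_{q_i}u^i$. One coefficient of $\varphi$ is transcendental over $\mathbb C$ and the other coefficients, so $\varphi$ has $w$ simple roots, none of them in $\mathbb C$. By Hensel's lemma, each root $\zeta$ gives an annulus in $C$ whose skeleton maps isometrically to this part of $e$. Along that annulus,
\begin{equation}\label{eq:res}
\text{the residue of $\omega_{q_i}$ reduces to }\pm\frac{\bar c_{q_i}\zeta^{i-1}}{\varphi'(\zeta)},\quad\text{and that of $\omega_q$ reduces to $0$ if $q\notin I(e)$,}
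\end{equation}
with a sign independent of $i$ and $\zeta$. So the type 2 points of these $w$ segments are visible. They form a Galois-stable set, so by Lemma \ref{lem:visible} there are no other visible points above this part of $e$.

If $w\ge2$, the annuli extend over all of $e$. Indeed, $e$ is straight in a chart where $\vartheta_{q_1}$ is a monomial. In that chart every term of $\Psi/(c_{q_1}\vartheta_{q_1})$ has nonnegative valuation along $e$, so the terms of valuation zero are the same at all points of $e$. They form a Laurent polynomial in one primitive monomial, with simple roots for the same reason as before, and Hensel's lemma applies along the whole edge.

Next let $\xi$ be an endpoint of $e$, and let $\eta$ be the end above $\xi$ of one of the $w$ segments. For $0<i<w$, the index $q_i$ is dominant only on the closure of $e$. So the residue theorem at $\eta$ and \eqref{eq:res} give
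\begin{equation}\label{eq:vand}
\sum_\zeta\frac{\zeta^{i-1}}{\varphi'(\zeta)}=0\qquad(0<i<w),
\end{equation}
where the sum is over the segments ending at $\eta$. By the Vandermonde determinant, all $w$ segments must end at $\eta$. Then $\eta$ is fixed by the Galois group, so it is the only visible point above $\xi$. For $w=1$, the same reasoning applies at the finitely many points of $e$ that are not general. The segments therefore glue together exactly as the strands of $G^\circ$ do. They lie on cycles, so they lie in $\Sigma$.

Finally, by (S2) and Lemma \ref{lem:Dbreak}, every edge of $\Sigma$ that is not a bridge carries a unit residue of some $\omega_q$ with $q\in Q^\circ$. Its type 2 points are then visible, so it lies in $G^\circ$.
\end{proof}

\begin{lemma}\label{lem:terminals}
On $\Sigma$ we have $P_1\sim\dots\sim P_n$. The unit current from $P_1$ to $P_\infty$ in $\Sigma$ has size $J_e$ on each strand of each inner edge $e$.
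\end{lemma}

\begin{proof}
Let $B$ be a component of $G^\circ$. The rest of $\Sigma$ is attached to $B$ by bridges, so each marked point $P$ has a nearest point $[P]$ in $B$. For $q=(-l,j-r)$, the residue of $\omega_q$ at $P_i$ is $-c_q\zeta_i^{j-1}/\pi'(\zeta_i)$, where $\zeta_i=fz_i$. These residues are units, and the $\bar\zeta_i$ are distinct.

For $0<j<n$, they add up to $0$, so the residue at $P_\infty$ is $0$. By \eqref{eq:res} and Lemma \ref{lem:planar}(3), the flow in (S3) reduces to zero on $B$. The argument used for \eqref{eq:vand} now shows that $[P_1]=\dots=[P_n]$. This holds for every $B$, so the $P_i$ are joined by bridges and are equivalent.

For $j=0$ we have $q=q_-$, and the residues at the $P_i$ add up to $1$. So the residue at $P_\infty$ is $-1$. By \eqref{eq:res}, the reduced flow through all the strands of $e$ together is $\pm1$ if $e$ bounds $R_{q_-}$, and is $0$ otherwise. The boundary of $R_{q_-}$ is a path from one leg to the other, and it meets $B$ in a subpath. Hence $[P_1]$ and $[P_\infty]$ are the two ends of this subpath, or they coincide if it is a single point. These ends are where the current in $G_T$ enters and leaves $B$, so the two currents agree on $B$ up to sign.
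\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The network is invariant by Corollary \ref{cor:return}. By Proposition \ref{prop:linear}, (S1) and Lemma \ref{lem:terminals},
\[
\overline D_p\sim\overline D_0+p(P_1-P_\infty).
\]
So promotion adds a chip at one terminal, removes a chip at the other, and fires to the unique equivalent break divisor.

Let $\mathfrak G$ be the group of permutations of the strands within each edge of multiplicity at least $2$. By Lemma \ref{lem:strands} it acts on $\Sigma$, preserving break divisors. We claim that $T$ and $\Pro^p(T)$ have the same chips if and only if $\overline D_p=\sigma\overline D_0$ for some $\sigma\in\mathfrak G$. There are only two situations in which several visible points can lie above one point of the plane. The first is above a multiple edge. The complement of one of its open strands has genus $g-1$, so each such strand holds at most one point of a break divisor, and $\mathfrak G$ accounts for the choice of strands. The second is at visible points $\eta$ outside $G^\circ$. All edges at such an $\eta$ are bridges, so every break divisor has exactly $g(\eta)$ points there. This proves the claim.

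By Lemma \ref{lem:break}, $\overline D_p=\sigma\overline D_0$ if and only if $\sigma\overline D_0-\overline D_0\sim p(P_1-P_\infty)$. Take piecewise linear functions with real slopes such that $\dv\phi_1=P_1-P_\infty$ and $\dv\phi_2=\sigma\overline D_0-\overline D_0$. They are unique up to constants, so we need to know when $p\phi_1-\phi_2$ has integer slopes.

The function $\phi_1$ is the electrical potential. Its slope is $\pm J_e$ on the strands of $e$ and is an integer on bridges. The function $\phi_2$ can be taken to vanish outside the open strands of multiple edges, because $\sigma$ only permutes the points on these strands and the contributions at their common endpoints cancel. Suppose the point on one strand of $e$ is at position $\kappa$ in $\overline D_0$ and at position $\kappa'$ in $\sigma\overline D_0$, where position $0$ means that there is no point. Then all slopes of $\phi_2$ on that strand are congruent to $(\kappa'-\kappa)/\ell_e$ modulo $1$.

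So a suitable $\sigma$ exists if and only if $pJ_e\in\mathbb Z$ whenever $w_e=1$, and rotation by $pJ_e\ell_e$ preserves the multiset of positions on $e$ whenever $w_e\ge2$. In both cases the condition is $ps_eJ_e\in\mathbb Z$. Combining this with Corollary \ref{cor:return} completes the proof. \qed

\section{Rectangles with a long first row}\label{sec:stable}

\subsection{A single polynomial for each rectangle}

Pierson's conjecture \cite[Conjecture 1.2.1]{Pie} concerns the tableaux of shape $\mu[n]$ with fixed entries below the first row. When $\mu$ is a rectangle, we obtain it in a stronger form, with a polynomial that does not depend on those entries.

\begin{theorem}\label{thm:stable}
For every rectangle $\mu=(b^l)$ there is a nonzero integer polynomial $P_\mu$ such that, for all sufficiently large $n$, the order of promotion on the standard Young tableaux of shape $\mu[n]$ divides $P_\mu(n)$.
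\end{theorem}

\begin{proof}
Here $k=1$ and $a=n-lb$. Put $\xi^*=(-a,b-a)$, and call $\xi_2-\xi_2^*$ the \df{height} of $\xi$. By \eqref{eq:H}, the entries of $\alpha N$ have valuations $a-\lambda_1(p,p+u+1)\ge0$. So $L$ and $\alpha X$ have integral entries, and $\alpha^r\Phi$ is an integral polynomial in $\alpha x$ and $y/f$, whose top part has unit coefficients. It follows that $q_-$ is dominant at $\xi^*$, and that no index of $Q^\circ$ is dominant at any other point of height at most $0$.

Each $q\in Q^\circ$ has the form $(-i,j)$ with $0\le i<l$ and $j\ge-i$, since $\vartheta_q$ involves no positive power of $x$. By \eqref{eq:theta},
\[
\frac{\vartheta_q}{\vartheta_{q_-}}=y^{j+l}\cdot\frac{xy}{(1+x)(1+x+y)}\left(\frac x{1+x+y}\right)^{l-i-1}\left(\frac{1+y}{1+x+y}\right)^{i-j^-}.
\]
The three fractions have nonnegative valuations everywhere, and their valuations at $\xi^*$ are $b$, $0$ and $b$. Since $c_{q_-}=1$, the number $e_q=v(c_q)+\tau_q(\xi^*)-\tau_{q_-}(\xi^*)$ is a nonnegative integer, and if $q$ is dominant at a point of height $h$, then
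\[
0\le e_q\le lb-(j+l)h .
\]
By Lemma \ref{lem:generic}(3) and Corollary \ref{cor:return}, $q$ is dominant at a lattice point. That point is either $\xi^*$ or has height at least $1$. So $e_q\le lb$ for all $q\in Q^\circ$, and $e_q=0$ whenever $j+l>lb$. If $j>lb$, then comparing $(-i,j)$ with $(-i,j-1)$ shows that $(-i,j)$ is not dominant at any point of positive height.

The inner edges are therefore determined by $q_-$, $q_+$ and a fixed finite set of indices, with finitely many possibilities for the numbers $e_q$. Fix one possibility. The coefficients of the relevant piecewise linear functions $v(c_q)+\tau_q$ are then polynomials in $n$. So for large $n$, the combinatorial type of $G^\circ$ and its terminals is constant, and the coordinates of all its vertices and bends are rational functions of $n$. Each straight piece of an edge is orthogonal to an integer vector whose first coordinate is a constant of size at most $r$, and whose second coordinate is affine in $n$. So on each residue class modulo $r!$, the lengths $\ell_e$ are rational functions of $n$. By Kirchhoff's laws, so are the currents $J_e$.

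Write each of these finitely many rational functions as a quotient of integer polynomials, and let $P_\mu$ be $r$ times the product of the denominators. Since $d_T$ divides $r$, Theorem \ref{thm:main} shows that every orbit length divides $P_\mu(n)$.
\end{proof}

\end{document}
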